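\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tn}{\widehat{\theta}_n}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\newenvironment{dem}{\noindent{\bf Proof. }}{\fin}

\begin{document}
\title{\bf Inference and testing for structural change in Poisson GLARMA models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} : We study the Poisson autoregression of Davis, Dunsmuir and Streett (2003). Its log-intensity is a regression term plus a moving average of the residuals $(Y_t-\lambda_t)/\lambda_t^{\kappa}$, with $1/2\le\kappa\le1$. The model satisfies no Lipschitz-type condition, and asymptotic normality of the maximum likelihood estimator was known only for $\kappa=1$, one lag and no regressor. We treat any number of lags with non-negative coefficients and bounded regressors, under stability conditions. For $\kappa=1$, the estimator is asymptotically normal at rate $\sqrt n$. For every $\kappa<1$, including the Pearson residuals used by default in practice, this is false. The error is at most $\exp(-\exp(c(\log n)^{1-\kappa}))$, which is smaller than any power of $1/n$, and this rate is optimal up to the value of $c$. The same scale separates detectable from undetectable structural changes. For $\kappa<1$ we also prove that the stationary solution is unique and ergodic, and that the counts have no finite moment.

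\section{Introduction}\label{intro}

In a Poisson autoregression, the count $Y_t$ given the past $\F_{t-1}$ is Poisson distributed, with an intensity $\lambda_t$ computed from the previous counts. The only noise is discrete, so the underlying Markov chain is usually not irreducible. As explained by Tj{\o}stheim (2012), this is the main obstacle to ergodicity and to likelihood inference.

The existing theory replaces irreducibility by contraction. Fokianos {\it et al.} (2009) treated the linear model, Neumann (2011) contractive links, and Davis and Liu (2016) exponential families. Doukhan and Kengne (2013) allowed infinitely many lags with Lipschitz coefficients of sum less than one. They showed that $\lambda_t$ is a function of the past counts, proved that the maximum likelihood estimator (MLE) is asymptotically normal, and built tests for structural change; see also Kengne and Ngongo (2020). Douc {\it et al.} (2013), Doukhan and Neumann (2019) and Sim {\it et al.} (2021) need less, but the recursion must still forget its starting value globally. In the invertibility conditions of Wintenberger (2013) and Blasques {\it et al.} (2018), the global Lipschitz constant of the recursion has to be less than one only on average.

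One of the most widely used models lies outside all these settings. It is the generalized linear autoregressive moving average (GLARMA) model, whose basic form in Davis {\it et al.} (2003) is
\begin{equation}\label{model}
Y_t\mid\F_{t-1}\sim\mbox{Poisson}(\lambda_t),\qquad
\log\lambda_t=W_t=x_t^\top\beta+\sum_{j=1}^q\gamma_je_{t-j},\qquad
e_t=\frac{Y_t-\lambda_t}{\lambda_t^{\kappa}} .
\end{equation}
The $x_t$ are regressors, $\theta=(\beta,\gamma)\in\R^d$ is unknown, and $\kappa\in[1/2,1]$ is chosen by the user. The value $\kappa=1/2$ gives the Pearson residuals, the default in the software of Dunsmuir and Scott (2015). The map $W_t\mapsto e_t$ has an infinite Lipschitz constant.

For $q=1$ and no regressor, Davis {\it et al.} (2003) showed that a stationary solution exists. They proved its uniqueness for $\kappa=1$, where a zero count resets the recursion. In that case Davis {\it et al.} (2005) obtained asymptotic normality; see also Gomtsyan {\it et al.} (2022). The same behaviour is assumed in all other cases. To our knowledge, uniqueness for $\kappa<1$ and the asymptotics of the MLE beyond this single case have remained open; see Dunsmuir (2016) and Davis {\it et al.} (2021).

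Our first contribution is the behaviour of the MLE over the whole range of $\kappa$, for any $q$ and with regressors. The expected $\sqrt n$ theory holds for $\kappa=1$ and fails for every $\kappa<1$. In the latter case the MLE converges at the rate
\begin{equation}\label{rate}
r_n(c)=\exp\big(-\exp(c(\log n)^{1-\kappa})\big),
\end{equation}
and no estimator does better, except for the value of $c$. We also prove uniqueness and ergodicity of the stationary solution. The second contribution is a test for multiple changes. Its level is guaranteed for every $n$, and it detects changes of size $r_n(c)$.

The fast rate comes from three consecutive counts. A large count raises $W$. If the next count is $0$, then $W$ falls to some level $-H$. If the third count is $1$, then $W$ jumps to order $e^{\kappa H}$. A sample of size $n$ contains such patterns with $H$ of order $(\log n)^{1-\kappa}$. The count that follows is so large that it measures $W$, a known function of $\theta$ and the past, almost exactly.

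Three ideas are borrowed. Lemma \ref{stab} adapts the stable manifold argument of Ruelle (1979). Uniqueness uses equivalent laws along merging trajectories, as in Hairer and Mattingly (2006) and Douc {\it et al.} (2013). For $\kappa=1$ we apply exponential martingales over a net, as in van de Geer (1995).

Section \ref{asum} gives the assumptions, the stationarity result and examples. Section \ref{infer} studies the MLE and Section \ref{change} the test. All proofs are in Section \ref{proof}.

\section{Assumptions and examples}\label{asum}

\subsection{Assumptions}

The following notation is used.
\begin{enumerate}
\item $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ the operator norm. For $\kappa<1$, we set $\nu=1/(1-\kappa)$.
\item The regressors $(x_t)_{t\ge1}$ are deterministic and lie in a fixed compact set $\X$. They may depend on $n$.
\item The state is $S_t=(e_{t-1},\dots,e_{t-q})$. It satisfies $S_{t+1}=F_\theta(S_t,x_t,Y_t)$, where
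\[F_\theta(s,x,y)=\big(ye^{-\kappa w}-e^{(1-\kappa)w},s_1,\dots,s_{q-1}\big),\qquad w=x^\top\beta+\gamma^\top s .\]
\item A {\it filter} is any solution of this recursion driven by the observed counts, with any parameter and any starting state. Quantities attached to a filter carry primes. The true process is itself a filter.
\item $J_t=\partial_sF_\theta(S_t,x_t,Y_t)$ is the companion matrix with first row $-a_t\gamma^\top$, where $a_t=\kappa Y_t\lambda_t^{-\kappa}+(1-\kappa)\lambda_t^{1-\kappa}$.
\end{enumerate}

\noindent{\bf Assumption D$(\Theta)$:} $\Theta$ is compact and, for all $\theta\in\Theta$ and $x\in\X$,
\[\gamma_1>0,\qquad\gamma_2,\dots,\gamma_q\ge0,\qquad(1-\kappa)e^{(1-\kappa)x^\top\beta}\sum_{j}\gamma_j<1 .\]

\noindent{\bf Assumption Id$(T)$:} On the segment $T$, the smallest eigenvalue of $|T|^{-1}\sum_{t\in T}x_tx_t^\top$ is at least a fixed positive constant.

\medskip
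\noindent{\bf Assumption L$(\Theta_0)$:} $\Theta_0\subset\Theta$, and there exist $m\ge2q$, $\eta>0$ and $\chi>0$ such that, for all $\theta\in\Theta_0$, $n\geq1$, $t>2q$ and $s\in\R^q$,
\[E_\theta\big[\log(\eta+\|J_{t+m-1}\cdots J_t\|)\mid S_{t-2q}=s\big]\le-3\chi .\]

The last assumption is a uniform version of a negative Lyapunov exponent. It concerns only infinitesimal perturbations of the true path.

\begin{Prop}\label{prop1}
Let $\kappa<1$ and let $x_t$ be constant. Assume D$(\Theta)$ and L$(\Theta_0)$, and let $\theta_0\in\Theta_0$.
\begin{enumerate}
\item Model (\ref{model}) has a stationary solution, unique in law. It is ergodic, and $\lambda_t=f(Y_{t-1},Y_{t-2},\dots)$ a.s. for a measurable function $f$.
\item The laws of $(Y_t)_{t\ge1}$ from any two initial states are equivalent.
\item For the stationary solution, there are $c,C>0$ such that for large $z$,
\[\exp(-C(\log z)^{\nu})\le P(W_t>z)\le\exp(-c(\log z)^{\nu}).\]
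In particular, $EY_t^{\varepsilon}=\infty$ for every $\varepsilon>0$.
\end{enumerate}
\end{Prop}

\subsection{Examples}

In both examples $\Theta_0$ is compact. We use $E(a_t\mid\F_{t-1})=e^{(1-\kappa)W_t}$ and $E(W_t\mid S_{t-2q})=x_t^\top\beta$. By Lemma \ref{tail}, all moments of $S_t$ given $S_{t-2q}$ are bounded.

\subsubsection{One lag}

Let $q=1$. By Jensen's inequality, $E(\log|J_t|\mid S_{t-2})\le\log\gamma+(1-\kappa)x_t^\top\beta$. Since $\log|J_t|$ is bounded in $L^2$, adding a small $\eta$ changes the expectation by a uniformly small amount. So L$(\Theta_0)$ holds if
\[\gamma e^{(1-\kappa)x^\top\beta}<1\quad\mbox{on }\Theta_0\times\X .\]
Conversely, $a_t\ge(1-\kappa)e^{(1-\kappa)W_t}$. Hence, when $x_t=1$, L$(\Theta_0)$ implies the last inequality of D$(\Theta_0)$. For Pearson residuals, $\gamma^2e^\beta<1$ is thus sufficient for L, and $\gamma^2e^\beta<4$ is necessary.

For instance, take $\kappa=1/2$, $\beta=-2$, $\gamma=3/2$ and start from $W=-2$. The counts $1,0,1$ have probability about $6\cdot10^{-6}$. They lead to $W\approx1.53$, $-5.22$ and $18.25$, so the next intensity is close to $10^8$.

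\subsubsection{Several lags}

Let $0<\sigma<1$ and $b=\sum_j\gamma_j\sigma^{1-j}$. For the norm $\max_j\sigma^{j-1}|s_j|$, the matrix $J_t$ has norm at most $\sigma+ba_t$. Taking $m$ large, L$(\Theta_0)$ holds as soon as $E[\log(\sigma+be^{(1-\kappa)W_t})\mid S_{t-2q}]$ is uniformly negative. This is the case when $\gamma$ is small enough. For $\kappa=1/2$, the variance of $W_t$ is $|\gamma|^2$, and Taylor's formula gives the sufficient condition
\[\log\big(\sigma+be^{x^\top\beta/2}\big)+|\gamma|^2/32<0\quad\mbox{on }\Theta_0\times\X .\]

\section{Likelihood inference}\label{infer}

We observe $Y_1,\dots,Y_n$ from (\ref{model}) with parameter $\theta_0$. As in Davis {\it et al.} (2003), $S_1=0$. Let $\lambda_t(\theta)=e^{W_t(\theta)}$ be the intensity of the filter with parameter $\theta$ started from $0$. The log-likelihood and the MLE are
\[L_n(\theta)=\sum_{t=1}^n\big(Y_tW_t(\theta)-\lambda_t(\theta)\big),\qquad\tn\in\mathop{\rm argmax}_{\theta\in\Theta}L_n(\theta).\]

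\begin{Theo}\label{theo1}
Let $1/2\le\kappa<1$. Assume D$(\Theta)$ and Id$(\{1,\dots,n\})$.
\begin{enumerate}
\item $\tn\to\theta_0$ in probability, uniformly over $\theta_0\in\Theta$.
\item If L$(\Theta_0)$ holds, there exists $c>0$ such that for $n$ large enough,
\[\sup_{\theta_0\in\Theta_0}P_{\theta_0}\big(|\tn-\theta_0|\ge r_n(c)\big)\le r_n(c).\]
In particular, $n^aE_{\theta_0}|\tn-\theta_0|\to0$ for every $a>0$.
\end{enumerate}
\end{Theo}

The next theorem shows that this rate is optimal. In view of Section \ref{change}, the parameter may vary with time.

\begin{Theo}\label{theo2}
Let $1/2\le\kappa<1$. Assume D$(\Theta)$ and L$(\Theta_0)$, and let $\theta_0\in\Theta_0$. There exists $C>0$ with the following property. If model (\ref{model}) is run with parameter $\theta_{n,t}$ at time $t$, and $\max_t|\theta_{n,t}-\theta_0|\le r_n(C)$, then the total variation distance between the law of $(Y_1,\dots,Y_n)$ and its law under $\theta_0$ tends to $0$.

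In particular, if $|\theta_n-\theta_0|=r_n(C)$ and $n$ is large, every estimator has mean error at least $r_n(C)/4$ at $\theta_0$ or at $\theta_n$.
\end{Theo}

For $\kappa=1$ the residuals are at least $-1$. The intensity cannot collapse, and the classical behaviour is restored. Set $V_t=\partial_\theta W_t(\theta_0)$ and $I_n=\sum_{t\le n}\lambda_tV_tV_t^\top$.

\begin{Theo}\label{theo3}
Let $\kappa=1$. Assume D$(\Theta)$ and Id$(\{1,\dots,n\})$. Let $\theta_0=(\beta_0,\gamma_0)$ be interior to $\Theta$, and suppose that $\Gamma=\sum_j\gamma_{0j}$ satisfies
\begin{equation}\label{mom}
\Gamma^2\Big(1+\max_{x\in\X}e^{\Gamma-x^\top\beta_0}\Big)<1 .
\end{equation}
Then the eigenvalues of $EI_n/n$ stay in a compact subset of $(0,\infty)$ for large $n$, $(I_n-EI_n)/n\to0$ in probability, and
\[I_n^{1/2}(\tn-\theta_0)\xrightarrow[n\to\infty]{\mathcal D}\mathcal N(0,{\rm Id}),\qquad2\big(L_n(\tn)-L_n(\theta_0)\big)\xrightarrow[n\to\infty]{\mathcal D}\chi^2_d .\]
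\end{Theo}

\begin{rem}
\begin{enumerate}
\item The probabilities in part 2 of Theorem \ref{theo1} are summable. When $x_t=1$, Proposition \ref{prop1} therefore gives $|\tn-\theta_0|<r_n(c)$ eventually, almost surely, for stationary data as well.
\item For small $\gamma$, the patterns behind Theorem \ref{theo1} are very rare. The theorem does not conflict with simulations showing a good normal approximation at moderate $n$.
\item Some questions are left open. We do not treat autoregressive terms, negative coefficients, or uniqueness when L fails. For $\kappa<1$, we do not identify the limit law of the Wald and likelihood ratio statistics.
\end{enumerate}
\end{rem}

\section{Testing for Parameter Changes}\label{change}

Model (\ref{model}) is now run with a parameter $\theta_{n,t}\in\Theta$ at time $t$. For $\varepsilon\in(0,1)$ and $\Delta_n>0$, we consider the following hypotheses.
\begin{enumerate}
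\item[H$_0$:] $\theta_{n,t}=\theta_0\in\Theta$ for all $t\le n$.
\item[H$_1$:] There are segments $T_1,T_2\subset\{1,\dots,n\}$, of length at least $n^\varepsilon$ and satisfying Id, on which the parameter takes constant values $\theta_1^*,\theta_2^*\in\Theta_0$ with $|\theta_1^*-\theta_2^*|\ge\Delta_n$.
\end{enumerate}
The number of changes under H$_1$ is arbitrary, and the recursion is not restarted after a change. The statistic is half the deviance of the fitted model:
\[\widehat D_n=D_n(\tn)=\min_{\theta\in\Theta}D_n(\theta),\qquad D_n(\theta)=\sum_{t=1}^nD\big(Y_t,\lambda_t(\theta)\big),\]
where $D(y,\lambda)=\lambda-y+y\log(y/\lambda)$. At level $\alpha\in(0,1)$, we reject H$_0$ when $\widehat D_n>n/\alpha$.

\subsection{Behavior under the null hypothesis}

\begin{Theo}\label{theo4}
Under H$_0$, $P(\widehat D_n>n/\alpha)\le\alpha$ for every $n$.
\end{Theo}

\subsection{Behavior under the alternative}

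\begin{Theo}\label{theo5}
Let $1/2\le\kappa<1$. Assume D$(\Theta)$ and L$(\Theta_0)$. There exists $c>0$ such that, for $\Delta_n=2r_n(c)$, we have $P(\widehat D_n>n/\alpha)\to1$ uniformly over H$_1$.
\end{Theo}

The test is conservative, but it detects changes on the best possible scale. Indeed, by Theorem \ref{theo2}, no test has asymptotic power above its level when the parameter stays within $r_n(C)$ of some $\theta_0\in\Theta_0$.

\section{Proofs of the main results}\label{proof}

The letters $c,C$ denote positive constants which may change from line to line. They never depend on $n$ or $t$. Until the proof of Theorem \ref{theo3}, $\kappa<1$, D$(\Theta)$ holds, and the constants are also uniform in the true parameter $\theta_0$. Four lemmas are needed for Proposition \ref{prop1}.

\begin{lem}\label{tail}
For $z\ge1$, $s\in\R^q$ and $t\ge t_0+2q$,
\[P(|S_t|>z\mid S_{t_0}=s)\le C\exp(-c(\log z)^\nu).\]
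If $|s|\le R$, this holds for all $t\ge t_0$, with constants depending on $R$.
\end{lem}

\begin{dem}
Let $H\ge1$. Since $e_t\ge-\lambda_t^{1-\kappa}$, the event $\{e_t\le-H\}$ requires $\lambda_t\ge H^\nu$. In that case the Poisson lower tail bound gives
\[P(e_t\le-H\mid\F_{t-1})\le\exp(-H^2\lambda_t^{2\kappa-1}/2)\le\exp(-H^\nu/2).\]
As $\gamma_j\ge0$, it follows that $P(\lambda_t<z^{-1/2})\le C\exp(-c(\log z)^\nu)$ for $t\ge t_0+q$, and for $t\ge t_0$ if $|s|\le R$. On $\{\lambda_t\ge z^{-1/2}\}$, Bernstein's inequality gives
\[P(e_t>z\mid\F_{t-1})\le\exp\big(-\tfrac14\min(z^2\lambda_t^{2\kappa-1},z\lambda_t^\kappa)\big)\le\exp(-\sqrt z/4).\]
Apply these bounds to each coordinate of $S_t$.
\end{dem}

\begin{lem}\label{zeros}
There exist $R_0$ and $\varrho<1$ with the following property. After $l\ge2q$ consecutive zero counts, any two filters with parameters $\theta',\theta''\in\Theta$ satisfy
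\[|S'|\le R_0,\qquad|S'-S''|\le C(\varrho^l+|\theta'-\theta''|).\]
Moreover, $P(Y_{t+2q}=\dots=Y_{t+2q+l-1}=0\mid\F_{t-1})\ge p_l$ for a constant $p_l>0$.
\end{lem}

\begin{dem}
After $q$ zeros, the state of a filter lies in $(-\infty,0]^q$, so that $W_t'\le x_t^\top\beta'$. After $q$ more zeros it is bounded. On $(-\infty,0]^q$, by D$(\Theta)$, the new residual $-e^{(1-\kappa)w}$ is Lipschitz in $s$ for the maximum norm, with a constant $\varrho_0<1$. So the difference of the new residuals is at most $\varrho_0$ times the largest of the $q$ previous differences, plus $C|\theta'-\theta''|$. This gives the bound with $\varrho=\varrho_0^{1/q}$.

By Lemma \ref{tail}, $|S_{t+2q}|\le C$ with conditional probability at least $1/2$. The intensity then remains bounded during a run of zeros, which gives $p_l$.
\end{dem}

Write $\ell_t=Y_tW_t-e^{W_t}$, and set $t_k=t_0+km$, with $m$ as in L$(\Theta_0)$.

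\begin{lem}\label{stab}
Assume L$(\Theta_0)$ and $\theta_0\in\Theta_0$. There exist $\rho,K>0$ such that, given $S_{t_0}=s$ with $|s|\le R_0$, and for any integer $\tau\ge1$, each of the following events has probability at least $1/2$.
\begin{itemize}
\item[(i)] $|S_{t_\tau}|\le K$, and any two filters which start within $\rho$ of $s$, with parameters within $\rho e^{-\chi\tau}$ of $\theta_0$, satisfy
\[|S'_{t_\tau}-S''_{t_\tau}|\le K(|\theta'-\theta''|+e^{-2\chi\tau}).\]
\item[(ii)] Every filter with parameter $\theta_0$ which starts within $\rho$ of $s$ satisfies $S'_t-S_t\to0$ and $\sum_t|\ell_t'-\ell_t|<\infty$.
\end{itemize}
\end{lem}

\begin{dem}
Recall that $Y_t=\lambda_t+\lambda_t^\kappa e_t$. For a state within $1$ of $S_t$ and a parameter within $1$ of $\theta_0$, the first two derivatives of $F_\theta(\cdot,x_t,Y_t)$ and of $Y_tw-e^w$, in the state and the parameter, are therefore at most $\exp(C(1+|S_t|+|S_{t+1}|))$. Put
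\[A_k=\eta+\|J_{t_{k+1}-1}\cdots J_{t_k}\|,\qquad B_k=C_0\Big(1+\sum_{t=t_k}^{t_{k+1}}|S_t|\Big).\]
Let $\mathcal B_k$ be the convex set of states within $e^{-B_k}$ of $S_{t_k}$ and parameters within $e^{-B_k}$ of $\theta_0$. If $C_0$ is large, then $|\log A_k|\le B_k$, and the chain rule gives two facts on $\mathcal B_k$. First, the states and the terms $\ell_t'$ of block $k$ are $e^{B_k}$-Lipschitz in each argument. Second, the derivative of $S'_{t_{k+1}}$ with respect to $S'_{t_k}$ varies by at most $\eta$, so its norm is at most $A_k$.

Hence, as long as two filters have stayed in the sets $\mathcal B_j$, $j<k$, their distance $d_k$ at time $t_k$ satisfies
\begin{equation}\label{rec}
d_k\le d_0\prod_{j<k}A_j+\delta\sum_{i<k}e^{B_i}\prod_{i<j<k}A_j,\qquad\delta=|\theta'-\theta''|.
\end{equation}
The same holds for parameters varying with time, $\delta$ being their largest distance.

Let $\xi_0=\log A_0+3\chi$ and $\xi_k=\log A_k-E(\log A_k\mid\F_{t_{k-1}-1})$ for $k\ge1$. By L$(\Theta_0)$, $\log A_k\le-3\chi+\xi_k$. The even and the odd terms of $(\xi_k)_{k\ge1}$ form two martingale difference sequences. By Lemma \ref{tail}, $B_k$ and $\xi_k$ are bounded in $L^2$. With $\Sigma_k=\sum_{j<k}\xi_j$, define for $a\ge0$
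\[\mathcal E_a=\big\{\max(B_k,|\Sigma_k-\Sigma_a|)\le K_0+\chi|k-a|/4\ \mbox{ for all }k\ge0\big\}.\]
Chebyshev's and Doob's inequalities, applied on dyadic ranges of $|k-a|$, give
\[P(\mathcal E_a^c)\le C\sum_{i\ge0}\frac{2^i}{(K_0+2^i)^2}.\]
We fix $K_0$ so that this is at most $1/4$ for every $a$.

On $\mathcal E_0$, the right side of (\ref{rec}) is at most $C(d_0e^{-11\chi k/4}+\delta e^{3\chi k/4})$, while $e^{-B_k}\ge e^{-K_0-\chi k/4}$. Take the true process as the second filter. By induction, if $\rho$ is small, a filter as in (i) lies in $\mathcal B_k$ for $k\le\tau$, and a filter as in (ii) lies in every $\mathcal B_k$. In the second case $\sum_ke^{B_k}d_k<\infty$, which proves (ii). On $\mathcal E_\tau$, the sum in (\ref{rec}) for $k=\tau$ is bounded, and so is $|S_{t_\tau}|$. Thus (i) holds on $\mathcal E_0\cap\mathcal E_\tau$.
\end{dem}

The next lemma describes the three counts of the introduction. The quantity they amplify is
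\[u_t=W_t-\kappa^{-1}\log\gamma_1,\qquad\mbox{for which}\qquad\gamma_1e_t=Y_te^{-\kappa u_t}-\gamma_1^{1/\kappa}e^{(1-\kappa)u_t}.\]
In this lemma and in Lemma \ref{ident}, time is shifted to start at $0$, and $\theta=(\beta,\gamma)\in\Theta$ is the true parameter.

\begin{lem}\label{spike}
Let $R\ge1$, $|S_0|\le R$ and $H\ge H_0(R)$. There is an integer $k$, depending only on $H,\theta,S_0$ and the regressors, such that the event $\{(Y_0,Y_1,Y_2)=(k,0,1)\}$ has conditional probability at least $\exp(-C_1H^\nu)$, where $C_1=C_1(R)$. On this event:
\begin{itemize}
\item[(i)] $W_3\ge e^{H/5}$;
\item[(ii)] $|W_3'-W_3|\ge\delta$ for every $\delta\in(0,R]$ and every filter with
\[\theta'\in\Theta,\qquad|S_0'|\le R,\qquad|\theta'-\theta|+|S_0'-S_0|\le R\delta,\qquad|u_0'-u_0|\ge\delta/R.\]
\end{itemize}
\end{lem}

\begin{dem}
Put $v=\log\gamma_1+(1-\kappa)W_1$. On the event,
\begin{align*}
v&=(1-\kappa)ke^{-\kappa u_0}+b_1,\\
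u_2&=-e^v+b_2,\\
W_3&=e^{-\kappa u_2}-\gamma_1^{1/\kappa}e^{(1-\kappa)u_2}+b_3 .
\end{align*}
Here $b_1$ is a smooth function of $(\theta,S_0)$. The term $b_2$ is affine in $e_0$, and $b_3$ is affine in $(e_0,e_1)$, with coefficients smooth in $(\theta,S_0)$. None of these functions or coefficients depends on $k$.

Let $k$ be the smallest non-negative integer for which $v\ge\log H$. Then $c\log H\le k\le C\log H$ and $H\le e^v\le CH$. It follows that $\lambda_1\le CH^\nu$, $-CH\le u_2\le-H/2$ and $|b_3|\le CH$. This gives (i). The three counts have conditional probabilities at least $e^{-Ck\log k}$, $e^{-CH^\nu}$ and $e^{-CH}$, which gives the probability bound.

For (ii), the first equation yields $(ck-C)\delta\le|v'-v|\le Ck\delta$. So $|v'-v|\ge\delta$ for large $H$. Since $|b_2'-b_2|\le Ck\delta$, the second equation yields
\[|u_2'-u_2|\ge H(1-e^{-\delta})-Ck\delta\ge\delta .\]
Finally, $|v'|\le C\log H$, so that $|b_3'-b_3|\le H^C\delta$. In the third equation, both terms containing $u_2$ decrease with $u_2$. Replacing $\gamma_1$ by $\gamma_1'$ at the point $u_2\le0$ changes them by at most $C\delta$. Therefore
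\[|W_3'-W_3|\ge e^{\kappa H/2}(1-e^{-\kappa\delta})-C\delta-H^C\delta\ge\delta .\]
\end{dem}

\paragraph{Proof of Proposition \ref{prop1}}
The chain $(S_t)$ is Feller, and its laws are tight by Lemma \ref{tail}. So it has an invariant law.

Let $P_s$ be the law of the counts when $S_1=s$. Consider the filter with parameter $\theta_0$ started from $s'$, and the event
\[\mathcal M=\Big\{S_t'-S_t\to0,\ \sum_t|\ell_t'-\ell_t|<\infty\Big\}.\]
By Lemma \ref{zeros}, a run of zeros of fixed length brings the filter within $\rho$ of the true state, whatever their previous values. Lemma \ref{stab} (ii) then shows that $P_s(\mathcal M\mid\F_t)\ge c$ for all $t$. By L\'evy's zero-one law, $P_s(\mathcal M)=1$. Thus the likelihood ratio of $P_{s'}$ to $P_s$ has a positive limit $P_s$-a.s., which means that $P_s\ll P_{s'}$. Part 2 follows by symmetry.

Let $\pi$ and $\pi'$ be ergodic invariant laws, and let $g$ be bounded and Lipschitz. Choose $s$ and $s'$ from which the averages of $g(S_t)$ converge a.s. to $\pi(g)$ and $\pi'(g)$ respectively. Since $P_s$ and $P_{s'}$ are equivalent and the two trajectories merge, $\pi(g)=\pi'(g)$. So the invariant law is unique, and hence ergodic. For the stationary solution, the filter started from $0$ merges with $S_t$. By stationarity, $S_t$ is a limit in probability of functions of $Y_{t-1},\dots,Y_{t-k}$. This proves part 1.

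The upper bound in part 3 is Lemma \ref{tail}. The lower bound is Lemma \ref{spike} (i) with $H=6\log z$. Since $P(Y_t\ge\lambda_t/2\mid\F_{t-1})\ge1/2$ for large $\lambda_t$, we get $EY_t^\varepsilon\ge c\exp(\varepsilon z-C(\log z)^\nu)$ for all large $z$. \fin

Two further lemmas are needed for Theorem \ref{theo1}. The first shows that a short word of counts turns a difference of parameters into a difference of $u$.

\begin{lem}\label{ident}
For every $R$, there exist $y^*$ and $c>0$ with the following property. For all $\theta,\theta'\in\Theta$, all states with $|S_0|,|S_0'|\le R$ and all regressors, there are $j\le q+1$ and counts $y_0,\dots,y_{j-1}\le y^*$ after which
\[|u_j'-u_j|\ge c\big(|\gamma'-\gamma|+|x_{q+1}^\top(\beta'-\beta)|\big).\]
\end{lem}

\begin{dem}
For a word $y=(y_0,\dots,y_q)$, we have $u_{q+1}=\zeta^\top\Phi(y)$, where
\begin{align*}
\Phi(y)&=\Big(1,\ (y_ie^{-\kappa u_i})_{1\le i\le q},\ (-e^{(1-\kappa)u_i})_{1\le i\le q}\Big),\\
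\zeta&=\Big(x_{q+1}^\top\beta-\kappa^{-1}\log\gamma_1,\ (\gamma_{q+1-i}/\gamma_1)_{1\le i\le q},\ (\gamma_{q+1-i}\,\gamma_1^{1/\kappa-1})_{1\le i\le q}\Big).
\end{align*}
The last coordinate of $\zeta$ is $\gamma_1^{1/\kappa}$. So $(\gamma,x_{q+1}^\top\beta)$ is a Lipschitz function of $\zeta$.

The vectors $\Phi(y)$ span $\R^{2q+1}$. Otherwise there is a non-trivial relation
\[b+\sum_{i=1}^q\big(g_iy_ie^{-\kappa u_i}+h_ie^{(1-\kappa)u_i}\big)=0\quad\mbox{for all }y.\]
Let $i$ be the largest index with $(g_i,h_i)\ne0$. Since $u_1,\dots,u_i$ do not depend on $y_i$, we have $g_i=0$. Now let $y_{i-1}\to\infty$. As $u_i$ is affine in $y_{i-1}$ with positive slope, $e^{(1-\kappa)u_i}$ grows exponentially. The other terms grow at most linearly. So $h_i=0$, a contradiction.

By continuity and compactness in $(\theta,S_0,x_0,\dots,x_{q+1})$, there are $y^*$ and $c$ such that $\max_y|v^\top\Phi(y)|\ge c|v|$ for all $v$, the maximum being over words with entries at most $y^*$. For these words,
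\[|(\zeta'-\zeta)^\top\Phi(y)|=\big|u_{q+1}'-u_{q+1}-\zeta'^\top(\Phi'(y)-\Phi(y))\big|\le C\max_{j\le q+1}|u_j'-u_j| .\]
Taking $v=\zeta'-\zeta$ concludes the proof.
\end{dem}

\begin{lem}\label{key}
Assume L$(\Theta_0)$. There exists $c>0$ such that the following holds for large $N$. Let the parameter be $\theta_0\in\Theta_0$ on a segment $T$ of length $N$ satisfying Id$(T)$. Given any past, with probability at least $1-e^{-\sqrt N}$, every filter with parameter $\theta'\in\Theta$ and $|\theta'-\theta_0|\ge r_N(c)$ satisfies
\[\max_{t\in T}\big|\sqrt{\lambda_t'}-\sqrt{\lambda_t}\big|\ge1/r_N(c).\]
Without assumption L, the same holds for all $\theta_0\in\Theta$ and the filters with $|\theta'-\theta_0|\ge\varepsilon$, where $\varepsilon>0$ is fixed and $c$ depends on $\varepsilon$.
\end{lem}

\begin{dem}
Let $H$ be large, $M=e^{H/5}$, and let $\omega\in(0,1/2)$ be a constant chosen below. Fix $\theta_1\in\Theta$ with $\delta:=|\theta_1-\theta_0|\ge e^{-M/8}$. Call {\it competitor} any filter with parameter $\theta'\in\Theta$ such that $|\theta'-\theta_1|\le\omega\delta$, whatever its state. We describe a trial, in three steps, which defeats all competitors at once. The {\it reference} filter has parameter $\theta_1$ and starts the trial from $0$.

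\medskip
{\it Step 1.} After a deterministic number of steps, at most $CM$, the following holds with probability bounded below:
\begin{itemize}
\item[(a)] all these filters and the true process have states of norm at most $C_2$;
\item[(b)] each competitor is within $C_2\omega\delta$ of the reference;
\item[(c)] each competitor is within $C\delta$ of the true state.
\end{itemize}
The constant $C_2$ does not depend on $\omega$.

To see this, let $\delta_0=\delta_0(\omega)$ be small, and take $l\ge2q$ with $\varrho^l\le\omega\delta_0$. Wait $2q$ steps and require $l$ zeros. If $\delta>\delta_0$, Lemma \ref{zeros} already gives (a)--(c). If $\delta\le\delta_0$, put $\tau=\lceil\log(1/(\omega\delta))/(2\chi)\rceil$, which is at most $CM$. For small $\delta_0$, all competitors are now within $\rho$ of the true state. Moreover $2\delta e^{\chi\tau}\le2e^\chi\sqrt{\delta/\omega}\le\rho$. Requiring event (i) of Lemma \ref{stab} then gives (a)--(c), because $e^{-2\chi\tau}\le\omega\delta$.

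\medskip
{\it Step 2.} Call $t\in T$ good if $|\gamma^{(1)}-\gamma^{(0)}|+|x_t^\top(\beta^{(1)}-\beta^{(0)})|\ge c\delta$, where $\theta_i=(\beta^{(i)},\gamma^{(i)})$. By Id$(T)$ and the boundedness of $\X$, there are at least $cN$ good times if $c$ is small. Position the trial so that the time $q+1$ steps after the end of Step 1 is good.

Require the word given by Lemma \ref{ident} for the reference filter. Its conditional probability is bounded below. After it, the value of $u$ for the reference differs from the true one by at least $c_3\delta$. By (a) and (b), its value for any competitor is within $C_3\omega\delta$ of that of the reference. Neither $c_3$ nor $C_3$ depends on $\omega$. We fix $\omega$ so that $C_3\omega\le c_3/2$.

\medskip
{\it Step 3.} The conditions of Lemma \ref{spike} now hold for all competitors, with a constant $R$. Require the pattern $(k,0,1)$. At the next time $t$, we have $W_t\ge M$ and $|W_t'-W_t|\ge\delta$. Therefore
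\[\big|\sqrt{\lambda_t'}-\sqrt{\lambda_t}\big|\ge e^{M/2}(1-e^{-\delta/2})\ge e^{M/8}.\]

\medskip
Take $H=(\log N/(4C_1))^{1-\kappa}$, so that $M=N^{o(1)}$. Whatever the past, a trial succeeds with probability at least $cN^{-1/4}$. Its length is at most $CM$, so $T$ contains at least $cN/M$ disjoint trials positioned as in Step 2. The probability that they all fail is at most $\exp(-N^{3/4-o(1)})$.

The set $\{\theta'\in\Theta:|\theta'-\theta_0|\ge e^{-M/8}\}$ meets at most $CM$ dyadic shells around $\theta_0$. In each shell it is covered by a bounded number of balls with centre $\theta_1$ in the set and radius $\omega|\theta_1-\theta_0|$. A union bound proves the first claim, since $e^{-M/8}\le r_N(c)$ for small $c$. For the second claim, take $\delta_0<\varepsilon$. Lemma \ref{stab} is then not used.
\end{dem}

\paragraph{Proof of Theorem \ref{theo1}}
From $\log z\le z-1$ one gets $(\sqrt y-\sqrt\lambda)^2\le D(y,\lambda)\le(y-\lambda)^2/\lambda$. Let $D_n^*=\sum_{t\le n}D(Y_t,\lambda_t)$, computed with the true intensities. Then
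\begin{equation}\label{dev}
ED_n^*\le n,\qquad\max_{t\le n}\big(\sqrt{\lambda_t(\theta)}-\sqrt{\lambda_t}\big)^2\le2D_n(\theta)+2D_n^* .
\end{equation}
The MLE minimizes $D_n$, so $D_n(\tn)\le D_n(\theta_0)=D_n^*$. By Lemma \ref{key}, for large $n$,
\[P\big(|\tn-\theta_0|\ge r_n(c)\big)\le e^{-\sqrt n}+P\big(4D_n^*\ge r_n(c)^{-2}\big)\le e^{-\sqrt n}+4n\,r_n(c)^2\le r_n(c).\]
This is part 2. Part 1 follows in the same way from the second claim of Lemma \ref{key}. \fin

\paragraph{Proof of Theorem \ref{theo2}}
Work under $\theta_0$, with the notation of Lemma \ref{stab}, $t_0=1$ and $S_1=0$. Let $M=\exp(C_4(\log n)^{1-\kappa})$. By Lemma \ref{tail}, if $C_4$ is large, then $\max_{k\le n}B_k\le M$ with probability tending to one.

For $j\ge1$, the variable $\min(\log A_j,M)$ lies in $[\log\eta,M]$, and its conditional mean given $\F_{t_{j-1}-1}$ is at most $-3\chi$. Apply Azuma's inequality to the even and to the odd terms. With probability tending to one, for all $0\le i<k\le n$,
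\[\sum_{i<j<k}\log A_j\le-3\chi(k-i-1)+CM\sqrt{(k-i)\log n}\le CM^2\log n .\]
Consider the filter started from $0$ with the parameters $\theta_{n,t}$, and suppose that $\delta=\max_t|\theta_{n,t}-\theta_0|\le e^{-M^4}=r_n(4C_4)$. By (\ref{rec}) and induction, this filter stays in the sets $\mathcal B_k$, and
\[d_k\le n\delta\exp(M+CM^2\log n)\le e^{-M^4/2}.\]
Hence $\sum_{t\le n}|\ell_t'-\ell_t|\le2ne^{M-M^4/2}\to0$. So the likelihood ratio tends to $1$ in probability, and the total variation distance tends to $0$. The last assertion is the usual two-point bound. \fin

\paragraph{Proof of Theorem \ref{theo3}}
Now $\kappa=1$ and $a_t=Y_t/\lambda_t$. We set $a_t=0$ for $t\le0$. All residuals are at least $-1$, so $W_t(\theta)$ is bounded below on the convex hull of $\Theta$. In particular $\lambda_t\ge\underline\lambda:=\min_{\X}e^{x^\top\beta_0-\Gamma}$.

If $\mathcal P$ is a unit Poisson process, then $\mathcal P(\lambda)/\lambda$ is a reverse martingale. So the conditional moments and exponential moments of $a_t$ are bounded by those of $\mathcal P(\underline\lambda)/\underline\lambda$. It follows that all moments of $S_t$, $\lambda_t$ and $Y_t$ are bounded in $t$. It also follows that, given any past, any fixed word occurs $q$ steps later with probability bounded below. Finally, $q$ consecutive zeros put every filter in the state $(-1,\dots,-1)$.

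\medskip
{\it (i) Reduction to a net.} With probability tending to one, $\max_tY_t\le n$, $D_n^*\le n^2$, and every window of length $C\log n$ contains $q$ consecutive zeros. The linear recursion for $\partial_\theta W_t(\theta)$ then has coefficients at most $Cn$, and it restarts after each such run. So $|\partial_\theta W_t(\theta)|\le\exp(C\log^2n)$.

There is thus a deterministic net $\Theta_n\subset\Theta$, of size at most $\exp(C\log^2n)$, such that rounding to $\Theta_n$ changes $\theta$ and each $W_t(\theta)$ by at most $n^{-5}$. Since $D_n(\tn)\le n^2$, we have $\lambda_t(\tn)\le Cn^2$. So the rounding $\widetilde\theta_n$ of $\tn$ satisfies $L_n(\widetilde\theta_n)\ge L_n(\tn)-o(1)$.

For predictable $\varphi_t$, the exponential of $\sum_{t\le n}[Y_t\varphi_t-\lambda_t(e^{\varphi_t}-1)]$ has mean one. Hence, for any predictable family $\varphi_t(\theta)$, with probability tending to one,
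\begin{equation}\label{net}
\max_{\theta\in\Theta_n}\sum_{t\le n}\big[Y_t\varphi_t(\theta)-\lambda_t(e^{\varphi_t(\theta)}-1)\big]\le C\log^2n .
\end{equation}

\medskip
{\it (ii) A preliminary rate.} Let $h=\theta-\theta_0$, $\Delta_t=W_t(\theta)-W_t$ and $\mathcal H_n(\theta)=\sum_t(\sqrt{\lambda_t(\theta)}-\sqrt{\lambda_t})^2$. For $\varphi_t=\Delta_t/2$, the sum in (\ref{net}) equals $[L_n(\theta)-L_n(\theta_0)+\mathcal H_n(\theta)]/2$. Therefore $\mathcal H_n(\widetilde\theta_n)\le C\log^2n$.

Put $w_t=x_t^\top\beta-\sum_j\gamma_j$. If $Y_{t-2q},\dots,Y_{t-1}$ all vanish, then $W_{t-j}(\theta)=w_{t-j}$ for $0\le j\le q$. If they vanish except for $Y_{t-j}=1$, with $1\le j\le q$, then $W_t(\theta)=w_t+\gamma_je^{-w_{t-j}}$. So $(\gamma,x_t^\top\beta)$ is a Lipschitz function of these bounded values. For one of these $q+1$ words, and some $s\in[t-q,t]$, we thus have
\begin{equation}\label{word}
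|\Delta_s|\ge c\big(|\gamma-\gamma_0|+|x_t^\top(\beta-\beta_0)|\big).
\end{equation}
By Id, the right side is at least $c|h|$ on $cn$ disjoint windows of length $3q+1$. In each of them, the required word has conditional probability bounded below. Azuma's inequality gives $\mathcal H_n(\theta)\ge cn|h|^2$ with probability at least $1-e^{-cn}$. A union bound over $\Theta_n$ yields $|\widetilde\theta_n-\theta_0|\le\delta_n:=C\log n/\sqrt n$, with probability tending to one.

\medskip
{\it (iii) Local expansion.} Let $z_t=(x_t,S_t)$. We have
\[\Delta_t=z_t^\top h+\sum_j\gamma_ja_{t-j}(e^{-\Delta_{t-j}}-1),\qquad V_t=z_t-\sum_j\gamma_{0j}a_{t-j}V_{t-j}.\]
Condition (\ref{mom}) says that $\Gamma\|\mathcal P(\underline\lambda)/\underline\lambda\|_2<1$. Choose $p>2$ and $\iota>0$ with $(1+\iota)\Gamma\|\mathcal P(\underline\lambda)/\underline\lambda\|_p<1$. The predictable sequence
\[Q_t=|z_t|+(1+\iota)\sum_j\gamma_{0j}a_{t-j}Q_{t-j}\]
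is then bounded in $L^p$, and $|V_t|\le Q_t$. Hence $\sum_t\lambda_tQ_t^2=O_P(n)$ and $\varepsilon_n:=\delta_n(1+\max_{t\le n}Q_t)=O_P(n^{-c})$.

All $\gamma_{0j}$ are positive, because $\theta_0$ is interior. So, when $\varepsilon_n$ is small and $|h|\le\delta_n$, induction gives $|\Delta_t|\le|h|Q_t$. The remainder $R_t=\Delta_t-V_t^\top h$ then satisfies
\[|R_t|\le\sum_j\gamma_{0j}a_{t-j}\big(|R_{t-j}|+C\varepsilon_n|h|Q_{t-j}\big).\]
A second induction gives $|R_t|\le(C/\iota)\varepsilon_n|h|Q_t$. Applying (\ref{net}) with $\varphi_t=\pm R_t\log^3n$, we obtain
\[\Big|\sum_t(Y_t-\lambda_t)R_t\Big|\le\frac{C}{\log n}+\log^3n\sum_t\lambda_tR_t^2=o_P(1).\]
Also $\sum_t\lambda_t|\Delta_t|^3\le\varepsilon_n\delta_n^2\sum_t\lambda_tQ_t^2=o_P(1)$, and similarly for $\sum_t\lambda_t|R_tV_t^\top h|$. With $U_n=\sum_t(Y_t-\lambda_t)V_t$, it follows that
\begin{equation}\label{lan}
L_n(\theta_0+h)-L_n(\theta_0)=h^\top U_n-\tfrac12h^\top I_nh+o_P(1),
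\end{equation}
uniformly over $\theta_0+h\in\Theta_n$ with $|h|\le\delta_n$.

\medskip
{\it (iv) Conclusion.} The vector $(S_t,(a_{t-j}V_{t-j})_{j\le q})$ is a Markov chain, not necessarily homogeneous. It takes a fixed value after $q$ zeros. So it satisfies Doeblin's condition uniformly, and it is geometrically mixing. Since $\lambda_tV_tV_t^\top$ is a uniformly integrable function of this chain, $(I_n-EI_n)/n\to0$ in probability. Clearly $\|EI_n\|\le Cn$. Letting $h\to0$ along a direction $v$ in (\ref{word}) gives $v^\top EI_nv\ge cn|v|^2$.

The increments of the martingale $U_n$ are bounded in $L^{p'}$ for $2<p'<p$, and its predictable variation is $I_n$. The central limit theorem for martingale arrays, applied along subsequences where $EI_n/n$ converges, shows that $I_n^{-1/2}U_n$ is asymptotically standard normal. In (\ref{lan}), compare $\widetilde\theta_n$ with the rounding of $\theta_0+I_n^{-1}U_n$. This gives
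\[I_n^{1/2}(\tn-\theta_0)=I_n^{-1/2}U_n+o_P(1),\qquad2\big(L_n(\tn)-L_n(\theta_0)\big)=U_n^\top I_n^{-1}U_n+o_P(1).\]
\fin

\paragraph{Proof of Theorem \ref{theo4}}
Under H$_0$, $\widehat D_n\le D_n(\theta_0)=D_n^*$. Apply Markov's inequality and (\ref{dev}). \fin

\paragraph{Proof of Theorem \ref{theo5}}
Let $c'$ be the constant of Lemma \ref{key} and $c=c'\varepsilon^{1-\kappa}$. Then $r_N(c')\le r_n(c)$ for $N\ge n^\varepsilon$. Every $\theta\in\Theta$ is at distance at least $r_n(c)$ from $\theta_1^*$ or from $\theta_2^*$. Apply Lemma \ref{key} to $T_1$ and to $T_2$. The inequalities (\ref{dev}) remain valid under H$_1$. So, with probability at least $1-2\exp(-n^{\varepsilon/2})-1/n$,
\[\widehat D_n\ge\tfrac12r_n(c)^{-2}-n^2 ,\]
and the right side exceeds $n/\alpha$ for large $n$. \fin

\begin{thebibliography}{99}
\bibitem{BGKW} Blasques, F., Gorgi, P., Koopman, S.J. and Wintenberger, O. (2018). Feasible invertibility conditions and maximum likelihood estimation for observation-driven models. {\it Electron. J. Stat.} 12, 1019--1052.
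\bibitem{DDS03} Davis, R.A., Dunsmuir, W.T.M. and Streett, S.B. (2003). Observation-driven models for Poisson counts. {\it Biometrika} 90, 777--790.
\bibitem{DDS05} Davis, R.A., Dunsmuir, W.T.M. and Streett, S.B. (2005). Maximum likelihood estimation for an observation driven model for Poisson counts. {\it Methodol. Comput. Appl. Probab.} 7, 149--159.
\bibitem{Rev} Davis, R.A., Fokianos, K., Holan, S.H., Joe, H., Livsey, J., Lund, R., Pipiras, V. and Ravishanker, N. (2021). Count time series: a methodological review. {\it J. Amer. Statist. Assoc.} 116, 1533--1547.
\bibitem{DL} Davis, R.A. and Liu, H. (2016). Theory and inference for a class of nonlinear models with application to time series of counts. {\it Statist. Sinica} 26, 1673--1707.
\bibitem{DDM} Douc, R., Doukhan, P. and Moulines, E. (2013). Ergodicity of observation-driven time series models and consistency of the maximum likelihood estimator. {\it Stochastic Process. Appl.} 123, 2620--2647.
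\bibitem{DK} Doukhan, P. and Kengne, W. (2013). Inference and testing for structural change in time series of counts model. arXiv:1305.1751.
\bibitem{DN} Doukhan, P. and Neumann, M.H. (2019). Absolute regularity of semi-contractive GARCH-type processes. {\it J. Appl. Probab.} 56, 91--115.
\bibitem{Du} Dunsmuir, W.T.M. (2016). Generalized linear autoregressive moving average models. In {\it Handbook of Discrete-Valued Time Series}. CRC Press.
\bibitem{DS} Dunsmuir, W.T.M. and Scott, D.J. (2015). The glarma package for observation-driven time series regression of counts. {\it J. Stat. Softw.} 67(7).
\bibitem{FRT} Fokianos, K., Rahbek, A. and Tj{\o}stheim, D. (2009). Poisson autoregression. {\it J. Amer. Statist. Assoc.} 104, 1430--1439.
\bibitem{Go} Gomtsyan, M., L\'evy-Leduc, C., Ouadah, S., Sansonnet, L. and Blein, T. (2022). Variable selection in sparse GLARMA models. {\it Statistics} 56.
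\bibitem{HM} Hairer, M. and Mattingly, J.C. (2006). Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. {\it Ann. of Math.} 164, 993--1032.
\bibitem{KN} Kengne, W. and Ngongo, I.S. (2020). Inference for nonstationary time series of counts with application to change-point problems. arXiv:2005.00934.
\bibitem{Ne} Neumann, M.H. (2011). Absolute regularity and ergodicity of Poisson count processes. {\it Bernoulli} 17, 1268--1284.
\bibitem{Ru} Ruelle, D. (1979). Ergodic theory of differentiable dynamical systems. {\it Publ. Math. IH\'ES} 50, 27--58.
\bibitem{SDR} Sim, T., Douc, R. and Roueff, F. (2021). General-order observation-driven models: ergodicity and consistency of the maximum likelihood estimator. arXiv:2106.05201.
\bibitem{Tj} Tj{\o}stheim, D. (2012). Some recent theory for autoregressive count time series. {\it TEST} 21, 413--438.
\bibitem{vdG} van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. {\it Ann. Statist.} 23, 1779--1801.
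\bibitem{Wi} Wintenberger, O. (2013). Continuous invertibility and stable QML estimation of the EGARCH(1,1) model. {\it Scand. J. Stat.} 40, 846--867.
\end{thebibliography}

\end{document}
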